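\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{question}{Question}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LK}{\texttt{LK}}

\title{The Lin--Kernighan Heuristic is No Better than 3-Opt\\ in the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lin--Kernighan heuristic underlies the most successful practical methods for the traveling salesman problem. It differs from $3$-Opt in that a single move may exchange arbitrarily many edges. Its approximation ratio on $n$-point metrics is known to be $O(n^{1/3})$ (Zhong [ESA'20]). The matching lower bound for $3$-Opt does not apply to it, precisely because of these long moves.

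We show that the approximation ratio of the Lin--Kernighan heuristic is $\Theta(n^{1/3})$. The lower bound holds for both customary greedy rules for extending a move, however ties are broken. When the heuristic backtracks over its first $k$ removed edges, the ratio is $\Theta(n^{1/k})$. This is unconditional for $k\in\{3,4,6\}$, and holds for every fixed $k\ge3$ under Erd\H{o}s' girth conjecture.

We also show that the polynomial ratio is due to the greedy rules, and not to the moves. With unlimited backtracking the ratio drops to $O(\log n)$. In fact, any tour can be turned into an $O(\log n)$-approximate one by $O(n\log n)$ Lin--Kernighan moves, each found in polynomial time.
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1~ Local Search for the Metric TSP.~}
In the metric traveling salesman problem (TSP) we are given $n$ points with a metric $c$, and seek a shortest \emph{tour}, i.e., a Hamiltonian cycle $T$ minimizing $c(T)=\sum_{e\in T}c(e)$. We write $\OPT$ for the optimal length. A local search heuristic starts from an arbitrary tour and shortens it for as long as it can. Its \emph{approximation ratio} is the supremum of $c(T)/\OPT$, over all metrics on at most $n$ points and all tours $T$ at which it may stop.

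The simplest example is $k$-Opt, which exchanges at most $k$ edges in each move. Chandra, Karloff and Tovey \cite{CKT99} showed that the ratio of $2$-Opt is $O(\sqrt n)$ and that the ratio of $k$-Opt is $\Omega(n^{1/(2k)})$. Hougardy, Zaiser and Zhong \cite{HZZ20} obtained the tight bound $\sqrt{n/2}$ for $2$-Opt. For fixed $k\ge3$, Zhong \cite{Zho20} proved an upper bound of $O(n^{1/k})$. He also proved a matching lower bound for $k\in\{3,4,6\}$, and for all $k$ under Erd\H{o}s' girth conjecture \cite{Erd64}.

\medskip
\noindent{\bf 1.2~ The Lin--Kernighan Heuristic.~}
Lin and Kernighan \cite{LK73} proposed to let the number of exchanged edges vary. Their heuristic builds a move by alternately removing and adding edges, and continues as long as the total length removed exceeds the total length added. It tries all possibilities for the first three removed edges, and proceeds greedily from there. In experiments it clearly outperforms $3$-Opt, and typically comes within about two percent of the optimum \cite{JM97}. It is also the basis of leading solvers such as Helsgaun's \cite{Hel00}.

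Much less is known about its worst case. Papadimitriou \cite{Pap92} showed that a variant of it gives rise to a PLS-complete problem. The closest work to ours is again that of Zhong \cite{Zho20}, who extended his upper bounds to the Lin--Kernighan heuristic as formulated by Korte and Vygen \cite{KV18}. He obtained $O(n^{1/3})$ for the standard parameters, and $O(n^{1/k})$ when the heuristic backtracks over $k$ removed edges.

These are the same bounds as for $k$-Opt, so they give no credit for long moves. On the other hand, the lower bounds of \cite{CKT99,Zho20} only exclude short moves. To the best of our knowledge, the following question has remained open.

\begin{question}\label{q1}
What is the approximation ratio of the Lin--Kernighan heuristic? In particular, is it asymptotically smaller than that of $3$-Opt?
\end{question}

The heuristic examines only a small fraction of the exponentially many moves that its rules permit. A bad tour could therefore survive for two different reasons: no permitted move improves it, or the greedy search misses those that do.

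\begin{question}\label{q2}
How good is a tour that no Lin--Kernighan move improves? Can the resulting guarantee be reached in polynomial time, using only such moves?
\end{question}

\noindent{\bf 1.3~ Our Contribution.~}
We prove two results.
\begin{enumerate}
\item The approximation ratio of the Lin--Kernighan heuristic is $\Theta(n^{1/3})$, which answers Question~\ref{q1}. More generally, with backtracking over $k$ removed edges the ratio is $\Theta(n^{1/k})$ for $k\in\{3,4,6\}$. For the other values of $k\ge3$ the same bound holds under the girth conjecture, and a lower bound of $\Omega(n^{2/(3k-3)})$ holds unconditionally (Corollary~\ref{cor:tight}).

We start from the instances of \cite{CKT99,Zho20}, whose bad tour is an Euler tour of a graph of high girth, and attach \emph{traps} to all vertices of the graph. The greedy rule prefers a trap to every edge whose removal would be useful, and once it enters an untouched trap it never leaves. The traps change the optimum and the number of points by constant factors only.

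\item A tour that no Lin--Kernighan move improves has length $O(\log n)\cdot\OPT$, and a tour of such length can be reached in polynomial time (Theorem~\ref{thm:upper}). This holds even for the most restricted moves, in which every intermediate stage must close up to a tour.

Regarding Question~\ref{q2}, the moves are thus exponentially more powerful than the greedy search for them. We do not know whether the $O(\log n)$ bound is tight.
\end{enumerate}

The name ``Lin--Kernighan'' covers many implementations. Our results concern the textbook formulation of \cite{KV18}, which is the one analyzed in \cite{Zho20}, with an arbitrary starting tour. They do not address restarts, random perturbations or particular starting tours.

\medskip
\noindent{\bf 1.4~ Organization.~}
Section~\ref{sec:pre} defines the heuristic and collects the results that we use. Section~\ref{sec:inst} describes the hard instance and shows that an improving move must remove many edges of the Euler tour. Section~\ref{sec:trap} shows that the greedy search never does so. Section~\ref{sec:upper} proves the logarithmic upper bound, and is independent of Sections~\ref{sec:inst} and~\ref{sec:trap}.

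\section{Preliminaries}\label{sec:pre}

The \emph{girth} of a graph is the length of its shortest cycle. The girth conjecture \cite{Erd64} asserts that for every fixed $k$ there are $N$-vertex graphs of girth at least $2k$ with $\Omega(N^{1+1/(k-1)})$ edges. We use the following constructions.

\begin{theorem}[\cite{Ben66,LUW95}]\label{thm:girth}
For every fixed $k\ge3$ there are $N$-vertex graphs of girth at least $2k$ with $\Omega(N^{1+\gamma})$ edges, where $\gamma=2/(3k-5)$. For $k\in\{3,4,6\}$, the incidence graphs of projective planes, generalized quadrangles and generalized hexagons achieve $\gamma=1/(k-1)$.
\end{theorem}

We also use the forest decomposition theorem of Nash-Williams, together with Edmonds' matroid partition algorithm.

\begin{theorem}[\cite{NW64,Edm65}]\label{thm:nw}
The edges of a loopless multigraph can be partitioned into $t$ forests if and only if every nonempty vertex set $U$ spans at most $t(|U|-1)$ edges. A partition, or a set $U$ violating this bound, can be found in polynomial time.
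\end{theorem}

Finally, recall that for any even-sized set $U$ of vertices in a tree, some subset of the tree's edges has odd degree exactly at $U$. In particular, all degrees of a graph can be made even by deleting a forest.

\subsection{Chains and Rotations}

Fix a tour $T$. A \emph{chain} of \emph{depth} $j$ is a sequence of points $x_0,x_1,\dots,x_{2j-1}$ with the following properties.
\begin{itemize}
\item The \emph{removed} edges $x_0x_1,x_2x_3,\dots$ are distinct edges of $T$.
\item The \emph{added} edges $x_1x_2,x_3x_4,\dots$ are distinct edges outside $T$, and $x_{2i}\ne x_0$ for $i\ge1$.
\item (The \emph{gain criterion}.) For each $1\le i<j$, the first $i$ removed edges are longer in total than the first $i$ added edges. The difference is called the \emph{gain}.
\end{itemize}
We call $f=x_{2j-1}$ the \emph{free end}. The chain is \emph{closable} if $fx_0$ is an edge that is neither in $T$ nor added, and exchanging the removed edges for the added edges and $fx_0$ turns $T$ into a tour $T'$. It is \emph{improving} if, in addition, $c(T')<c(T)$.

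Suppose that a chain is closable or has depth $1$. Exchanging the removed edges for the added ones then gives a Hamiltonian path $P$, which we orient from $x_0$ to $f$. Every added edge lies on $P$. If we add an edge $fy$, the only way to obtain another Hamiltonian path starting at $x_0$ is to remove the edge from $y$ to its successor. This is a \emph{rotation} in the sense of P\'osa \cite{Pos76}, and $y$ is its \emph{pivot}. Hence the definitions give the following.

\begin{observation}\label{obs:rot}
Appending $y,z$ to such a chain yields a closable chain if and only if
\begin{enumerate}
\item[(a)] $y\notin\{x_0,f\}$, the point $z$ is the successor of $y$ on $P$, and $yz\in T$;
\item[(b)] neither $fy$ nor $zx_0$ belongs to $T\cup P$; and
\item[(c)] $c(f,y)<c(T)-c(P)$.
\end{enumerate}
The new path is obtained from $P$ by reversing the part after $y$, and its free end is $z$.
\end{observation}

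\subsection{The Heuristic and its Known Guarantee}

The heuristic has two integer parameters $1\le q<k$. A chain is \emph{admissible} if all its prefixes of depth greater than $q$ are closable. For $\lambda\in[0,1]$, the \emph{$\lambda$-greedy rule} extends a closable chain by a pair $y,z$ that maximizes the \emph{score}
$$\lambda\cdot c(y,z)-c(f,y)$$
among the pairs satisfying (a)--(c). Ties are broken arbitrarily. For $\lambda=0$ this rule picks the nearest possible pivot. For $\lambda=1$ it is the look-ahead rule of \cite{LK73}.

\begin{algorithm}[h]
\caption{$\LK(k,q)$, started from a tour $T$}\label{alg:lk}
\begin{algorithmic}[1]
\STATE Examine every admissible chain of depth at most $k$.
\STATE Extend each admissible chain of depth $k$ by the greedy rule for as long as possible, and examine every chain obtained on the way.
\STATE If an examined chain is improving, replace $T$ by a shorter tour found in this way and go to line 1. Otherwise, return $T$.
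\end{algorithmic}
\end{algorithm}

In the notation of \cite{KV18}, Algorithm~\ref{alg:lk} has backtracking depth $p_1=2k-1$ and infeasibility depth $p_2=2q-2$. The standard choice $p_1=5$, $p_2=2$ is $\LK(3,2)$. The formulation in \cite{KV18} also specifies how to proceed once an improvement has been seen, which does not affect the tours at which the heuristic stops. We write $\LK(\infty,q)$ for the version that examines all admissible chains.

\begin{theorem}[\cite{Zho20}]\label{thm:zhong}
For every fixed $k\ge3$, the approximation ratio of $\LK(k,k-1)$ is $O(n^{1/k})$.
\end{theorem}

\section{The Hard Instance}\label{sec:inst}

In this section we construct the instance and its bad tour. We allow distinct points to be at distance zero. This is harmless: adding $1/n$ to all distances between distinct points gives a metric, adds $1$ to every tour, preserves all gains, and shifts all scores equally.

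Let $G$ be a connected graph of girth at least $2k$ with $N$ vertices and $m\ge10N$ edges, in which all degrees are even. Its edges have length $1$. Set
$$\rho=\frac Nm\le\frac1{10},\qquad R=\left\lceil\frac{k+6}{2\rho}\right\rceil+8 .$$
We attach a weighted tree to each vertex $v$ of $G$, and place the points of the instance on these trees. The tree at $v$ consists of the following parts.
\begin{itemize}
\item There are $\deg(v)/2+1$ leaves joined to $v$ by edges of length $3\rho$. Each holds one point, called a \emph{port}.
\item There are $k+6$ \emph{traps}. A trap begins with an edge of length $2\rho$ from $v$ to a node holding two points, its \emph{gates}. From that node, an edge of length $2$ leads to the center of a star with $R$ edges of length $\rho$. Each leaf of the star holds a pair of points, called \emph{twins}.
\end{itemize}
Let $c$ be the shortest-path distance in the resulting graph. We write $c=c_G+c_{\rm tr}$, where $c_G$ is the part of the distance traveled in $G$ and $c_{\rm tr}$ is the part traveled in the trees. The total length of the trees is
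$$L=3\rho(m+N)+N(k+6)(2\rho+2+R\rho)=O(k^2N),$$
and the number of points is $n=m+N+N(k+6)(2R+2)=O(k^2m)$.

The tour $T$ follows an Euler tour of $G$, and uses a new port of $v$ for each visit to $v$. One visit to each $v$ is special. It starts at a port, passes through all traps of $v$ in turn, and ends at the one remaining port. Within a trap, $T$ visits one gate, then the twins pair by pair, and then the other gate.

The $m$ edges of $T$ that correspond to edges of $G$ are called \emph{base edges}. They join two ports and have length $1+6\rho$. An edge of $T$ between the twins of a pair is a \emph{twin edge}, and has length $0$. The longest edges of $T$ are those between a gate and a twin, which have length $2+\rho$.

\begin{observation}\label{obs:tree}
We have $c_G(T)=m$, $c_{\rm tr}(T)=2L$ and $\OPT\le2N+2L$. Any tour $T'$ that omits $s$ twin edges has $c_{\rm tr}(T')\ge2L+2\rho s$.
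\end{observation}
\begin{proof}
Every tour crosses every tree edge at least twice. The points below a tree edge are consecutive on $T$, so $T$ crosses it exactly twice. A tour that omits a twin edge crosses the corresponding star edge four times. The bound on $\OPT$ follows by doubling the trees and a spanning tree of $G$.
\end{proof}

The next lemma is the girth argument of \cite{CKT99,Zho20}. It matters for us that only base edges are counted, so the chain itself may be arbitrarily deep.

\begin{lemma}\label{lem:base}
A closable chain that removes at most $k$ base edges is not improving.
\end{lemma}
\begin{proof}
Let $T'$ be the resulting tour, and suppose that $j\le k$ base edges are removed. By Observation~\ref{obs:tree}, it suffices to show that the edges of $T'\setminus T$ have total $c_G$-length at least $j$.

Suppose not. Project the closed walk $x_0,x_1,\dots,f,x_0$ to $G$, replacing the edges of $T'\setminus T$ by shortest paths. We obtain a closed walk of length at most $2j-1<2k$. The edges that it uses an odd number of times form a subgraph with even degrees and fewer than $2k$ edges. By the girth assumption this subgraph is empty. The $j$ base edges project to distinct edges of $G$, so each of these also lies on one of the shortest paths. Hence the paths have total length at least $j$, a contradiction.
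\end{proof}

Next we show that such a chain cannot use up the twins of a trap.

\begin{lemma}\label{lem:twins}
If a closable chain removes at most $k$ base edges, then its path $P$ contains at least $9$ twin edges of every trap.
\end{lemma}
\begin{proof}
Suppose that $s$ twin edges are removed. The tour $P+fx_0$ omits all of them, and $c_{\rm tr}(f,x_0)\le2(2+3\rho)\le6$. Thus $c_{\rm tr}(P)\ge2L+2\rho s-6$ by Observation~\ref{obs:tree}. Also $c_G(P)\ge m-k$. The gain criterion now gives
$$0<c(T)-c(P)\le k+6-2\rho s .$$
Hence $s<(k+6)/(2\rho)$, and so $s\le R-9$.
\end{proof}

\section{The Greedy Search is Trapped}\label{sec:trap}

The chains in line 1 of Algorithm~\ref{alg:lk} remove at most $k$ edges altogether, so Lemma~\ref{lem:base} covers them. In this section we show that line 2 removes no further base edge.

Fix $\lambda\in[0,1]$. We compare pairs as follows. Suppose that $y,z$ satisfies (a) and (b). Then the greedy rule cannot pick a pair with a lower score whose pivot is farther from $f$, since if that pair satisfies (c) then so does $y,z$.

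Call a trap \emph{intact} if no edge of $T$ between two of its points has been removed, and \emph{broken} otherwise. The points of an intact trap are consecutive on $P$, with a gate at each end. The next two lemmas treat the two possible locations of the free end.

\begin{lemma}\label{lem:outside}
Consider a closable chain whose free end $f$ is a port or a gate of $v$, and suppose that at most $k$ traps are broken. Then the greedy pivot, if there is one, is a gate of $v$.
\end{lemma}
\begin{proof}
At least six traps of $v$ are intact. One of them contains none of the following at most five points: $x_0$, $f$, and the neighbors of $f$ in $T\cup P$. Let $y$ be the first point of this trap on $P$, and let $z$ be its successor. Then $y$ is a gate and $z$ is a twin. All neighbors of $z$ in $T\cup P$ lie in the trap, so $y,z$ satisfies (a) and (b).

Let $h\in\{2\rho,3\rho\}$ be the distance from $f$ to $v$. Then $c(f,y)=h+2\rho<1$. A port of $v$ other than $f$ is at distance $h+3\rho$ from $f$. Every twin, and every point in another tree, is at distance at least $1$. Thus any pivot that is not a gate of $v$ is strictly farther from $f$ than $y$ is. Its score is also strictly lower, because $yz$ is a longest edge of $T$.
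\end{proof}

\begin{lemma}\label{lem:inside}
Consider a closable chain that removes at most $k$ base edges and whose free end $f$ is a twin of a trap $\tau$. Then the greedy pivot, if there is one, belongs to $\tau$.
\end{lemma}
\begin{proof}
The points $f$ and $x_0$, together with their neighbors in $T\cup P$, number at most $8$. By Lemma~\ref{lem:twins}, some twin edge $yz$ of $\tau$ lies on $P$ and avoids these points. Name its ends so that $y$ precedes $z$. Then $y,z$ satisfies (a) and (b), we have $c(f,y)=2\rho$, and the score is $-2\rho$.

A pivot outside $\tau$ is at distance at least $\rho+2+2\rho+2\rho=2+5\rho$ from $f$. Its score is therefore at most
$$\lambda(2+\rho)-(2+5\rho)\le-4\rho<-2\rho .$$
So it is both farther and of lower score.
\end{proof}

To apply these lemmas repeatedly, we must make sure that the supply of intact traps does not run out.

\begin{lemma}\label{lem:nobase}
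Starting from any closable chain of depth $k$, the greedy rule never removes a base edge.
\end{lemma}
\begin{proof}
Initially at most $k$ base edges are removed and at most $k$ traps are broken. While both bounds hold, Lemmas~\ref{lem:outside} and~\ref{lem:inside} show that the pivot is a gate or a twin. No base edge is incident to such a point. Hence no base edge is removed up to and including the first greedy step that breaks an intact trap. If there is no such step, we are done.

Otherwise, let $\tau$ be the trap that it breaks. A trap that contains the free end as a twin is already broken. So by Lemma~\ref{lem:inside}, the free end $f$ before this step is not a twin. By Lemma~\ref{lem:outside}, the pivot is a gate $y$ of $\tau$. Since $\tau$ was intact, $y$ was followed on $P$ by all twins of $\tau$ and then by the other gate $y'$. After the rotation, the path has two properties:
\begin{enumerate}
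\item[(i)] it ends with $y'$, followed by all twins of $\tau$ in some order;
\item[(ii)] the edge from $y$ to its successor is an added edge.
\end{enumerate}
These properties persist. Indeed, by (i) and Lemma~\ref{lem:inside}, the next pivot belongs to $\tau$. By (ii) and condition (a), it is not $y$. So it is $y'$ or a twin of $\tau$, and the rotation only reorders the twins of $\tau$. In particular it removes no base edge, and the lemma follows by induction.
\end{proof}

\begin{theorem}[Lin--Kernighan is no better than $k$-Opt]\label{thm:lower}
Let $1\le q<k$, and let $G$ be a connected graph with even degrees, girth at least $2k$, $N$ vertices and $m\ge10N$ edges. There is a metric on $O(k^2m)$ points with a tour $T$ of length $\Omega\big(\frac{m}{k^2N}\big)\cdot\OPT$ at which $\LK(k,q)$ stops. This holds for the $\lambda$-greedy rule with any $\lambda\in[0,1]$ and any tie-breaking.
\end{theorem}
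\begin{proof}
Take the instance of Section~\ref{sec:inst}. Since $q<k$, every admissible chain of depth $k$ is closable. By Lemma~\ref{lem:nobase}, each examined chain removes at most $k$ base edges. By Lemma~\ref{lem:base}, none of them is improving. Finally, Observation~\ref{obs:tree} gives $c(T)/\OPT\ge m/(2N+2L)=\Omega(m/(k^2N))$.
\end{proof}

Combining this with Theorems~\ref{thm:girth} and~\ref{thm:zhong} answers Question~\ref{q1}.

\begin{corollary}\label{cor:tight}
With any $\lambda$-greedy rule, the approximation ratio of the Lin--Kernighan heuristic $\LK(3,2)$ is $\Theta(n^{1/3})$. For fixed $k\ge3$, the ratio of $\LK(k,k-1)$ is $\Omega(n^{2/(3k-3)})$. It is $\Theta(n^{1/k})$ if $k\in\{3,4,6\}$ or if the girth conjecture holds.
\end{corollary}
\begin{proof}
Take a graph of girth at least $2k$ with $N_0$ vertices and $\Theta(N_0^{1+\gamma})$ edges. Delete a forest to make all degrees even, and let $G$ be a component with the largest ratio of edges to vertices. Then $m/N=\Omega(N_0^\gamma)$ and $m=O(N_0^{1+\gamma})$. For a suitable $N_0=\Theta(n^{1/(1+\gamma)})$, Theorem~\ref{thm:lower} gives an instance with at most $n$ points and ratio $\Omega(n^{\gamma/(1+\gamma)})$. The exponent equals $1/k$ for $\gamma=1/(k-1)$, and $2/(3k-3)$ for $\gamma=2/(3k-5)$. The upper bounds are those of Theorem~\ref{thm:zhong}.
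\end{proof}

\noindent{\bf Remark.}
Theorem~\ref{thm:lower} is unaffected by two common modifications. First, a chain may be abandoned early, for example when the nearest candidate pivot violates (a) or (b). Second, the pivots may be restricted to a list of nearest neighbors of the free end. Indeed, in Lemmas~\ref{lem:outside} and~\ref{lem:inside} each unwanted pivot loses to a strictly nearer one, which is then also on the list.

\section{Lin--Kernighan Moves Achieve a Logarithmic Ratio}\label{sec:upper}

We now turn to Question~\ref{q2}. Call a chain \emph{strict} if all its prefixes of depth at least $2$ are closable. A strict chain is admissible for every $q\ge1$. In this section $c$ is an arbitrary metric, and we show that every tour much longer than $\log n\cdot\OPT$ has a strict improving chain.

\subsection{An Outline of the Argument}

As in the upper bounds for $k$-Opt \cite{Zho20}, we consider the tour edges of length about $r$, and contract clusters of points that are much closer than $r$. If the tour is long, then for some $r$ the resulting multigraph is dense. A closed trail in it suggests a move: remove the long edges of the trail, and add short edges inside the clusters.

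The obstacle is that a rotation can traverse a long edge in only one direction, the one in which $P$ currently passes through it. We deal with this using a second long edge at the same cluster. If both point the wrong way, then a rotation at the earlier one reverses the later one, at almost no cost.

This uses up endpoints, so it works for only two thirds of the departures from a cluster. For the remaining departures the chain pays the length of the edge instead of gaining it. The paid departures from each cluster come after the profitable ones, so the gain criterion holds throughout.

\subsection{Finding an Improving Chain}

We first extract a subgraph in which a trail can end only where it started. The use of pairs of spanning trees for this purpose is due to Jaeger \cite{Jae79}.

\begin{lemma}\label{lem:even}
A loopless multigraph with $N$ vertices and at least $20N$ edges has a nonempty subgraph in which every degree is even and at least $20$. It can be found in polynomial time.
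\end{lemma}
\begin{proof}
Insert the edges one at a time, until they can no longer be partitioned into $20$ forests. Theorem~\ref{thm:nw} gives a set $U$, with $|U|\ge2$, that spans more than $20(|U|-1)$ of the inserted edges. Before the last insertion, each of the $20$ forests therefore contained a spanning tree of $U$.

Group these trees into $10$ pairs. For each pair $S,S'$, add to $S$ a subset of $S'$ that has odd degree at the same vertices as $S$. In the result every vertex of $U$ has even degree at least $2$. The union of these $10$ edge-disjoint subgraphs is as required.
\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that at least $7200\cdot\OPT/r$ edges of $T$ have length in $[r,1.1r)$. Then a strict chain that shortens $T$ by at least $2r/15$ can be found in polynomial time, given $r$.
\end{lemma}
\begin{proof}
\emph{The multigraph.}
Greedily select a set $F$ containing at least a ninth of these edges, so that their positions on $T$ are at cyclic distance at least $5$. The \emph{block} of an edge of $F$ consists of its two endpoints and their two other neighbors on $T$. Distinct blocks are disjoint, and no edge of $T$ joins them.

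Take a maximal set of points with pairwise distances greater than $r/40$, and assign every point to a nearest member. This yields $N$ \emph{clusters} of diameter at most $r/20$. The ends of an edge of $F$ lie in different clusters, so $N\ge2$. An optimal tour visits all $N$ members, so $N\le40\cdot\OPT/r$. Hence $F$ forms a loopless multigraph on the clusters, with $|F|\ge800\cdot\OPT/r\ge20N$ edges. Let $M$ be the subgraph provided by Lemma~\ref{lem:even}, and let $d(X)$ be the degree of a cluster $X$ in $M$.

\emph{The trail.}
We build a trail in $M$ and a chain simultaneously. The trail starts at a cluster $X_0$ and leaves it along an edge $x_0x_1$, with $x_0\in X_0$. This is the first removed edge of the chain. The trail continues until the current cluster has no untraversed edge. As the degrees are even, it ends at $X_0$, and it departs from each cluster $X$ at most $d(X)/2$ times.

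The first $\lfloor d(X)/3\rfloor$ departures from $X$ are \emph{real}, and the others are \emph{virtual}. A virtual departure takes any untraversed edge and leaves the chain unchanged. To describe a real one, call an endpoint of an edge of $M$ \emph{fresh} if the edge is untraversed and the endpoint has not been a pivot. Its \emph{partner} is the other endpoint of that edge. In each real departure after the very first, choose two fresh points $y,y'\in X$, with $y$ before $y'$ on the current path $P$.
\begin{itemize}
\item If one of them is followed on $P$ by its partner, rotate at that point.
\item Otherwise, rotate at $y$ and then at $y'$.
\end{itemize}
The trail departs along the edge of $M$ at the last pivot.

Two fresh points are always available. Each arrival spoils at most one fresh point of $X$, and each real departure spoils at most two. So before the $i$th departure, where $i\le d(X)/3$, at least $d(X)-i-2(i-1)\ge2$ remain.

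\emph{The rotations satisfy (a) and (b).}
Apart from $x_0x_1$, every removed edge is an edge of $T$ at a pivot, and so lies inside the block of that pivot. Inductively, the edges of $M$ that are removed are exactly those traversed in real departures. Hence a fresh point is an inner point of $P$, and its two edges on $P$ are its two edges on $T$. This gives (a).

In the second case, $y'$ is preceded on $P$ by its partner, and both come after $y$. The rotation at $y$ removes an edge outside $F$ and reverses their order. Thus in both cases the last rotation removes the traversed edge, and the free end becomes the far endpoint of that edge.

Each added edge joins a fresh pivot to a point of another block, so it is in neither $T$ nor $P$. The new free end lies in the block of the pivot, which is not the block of $x_0$. The only neighbors of $x_0$ in $T\cup P$ lie in its own block. This gives (b).

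\emph{The gain stays positive.}
Suppose that $s\ge1$ real departures and $w$ virtual departures have been completed. For $d\ge20$ we have $\frac53\lfloor d/3\rfloor\ge\frac59(d-2)\ge d/2$. So a cluster has at most $\frac23\lfloor d(X)/3\rfloor$ virtual departures, and they follow all its real ones. Therefore $w\le\frac23s$ at all times.

Consider the first edge added in a real departure, and suppose that $w'$ virtual departures have occurred since the previous real one. Following the trail and using the triangle inequality, its length is at most
$$w'\left(1.1r+\frac r{20}\right)+\frac r{20}.$$
The same bound holds for the closing edge $fx_0$ at the end of the trail. If a departure uses a second rotation, let $yz$ be the edge removed by the first. The next added edge has length $c(z,y')\le c(z,y)+r/20$, so these two edges together lower the gain by at most $r/20$.

Each completed real departure removes an edge of length at least $r$, and the very first one adds no edge. Hence after any added edge, and also after the closing edge, the gain is at least
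$$sr-1.15\,wr-2s\cdot\frac r{20}~\ge~sr\left(\frac9{10}-\frac{23}{30}\right)~=~\frac{2sr}{15}.$$
This proves (c) for every rotation. The trail makes several real departures from $X_0$, so the chain has depth at least $2$. It is strict, and closing it shortens $T$ by at least $2r/15$.
\end{proof}

It remains to find a scale $r$ to which the lemma applies.

\begin{theorem}[The moves achieve a logarithmic ratio]\label{thm:upper}
For every $q\ge1$, the approximation ratio of $\LK(\infty,q)$ is $O(\log n)$. Moreover, any tour can be transformed into one of length $O(\log n)\cdot\OPT$ by $O(n\log n)$ strict improving chains, each found in polynomial time.
\end{theorem}
\begin{proof}
Let $K=1+\log_{1.1}n$, and suppose that $c(T)\ge15840K\cdot\OPT$. The edges shorter than $c(T)/(2n)$ have total length at most $c(T)/2$. By the triangle inequality, no edge is longer than $c(T)/2$. So the remaining edges fall into at most $K$ classes, in each of which the lengths differ by a factor less than $1.1$.

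One class has total length at least $7920\cdot\OPT$. If $r$ is its smallest length, then it has at least $7200\cdot\OPT/r$ edges. By Lemma~\ref{lem:chain}, a strict chain shortens $T$ by at least $2r/15\ge c(T)/(15n)$. In particular, $\LK(\infty,q)$ does not stop at $T$.

To find the chain without knowing $\OPT$, try every edge length $r\ge c(T)/(2n)$ of $T$. The construction in Lemma~\ref{lem:chain} succeeds whenever $|F|\ge20N$, and we stop when this fails for all such $r$. Each success multiplies the length of the tour by at most $1-1/(15n)$. The initial tour has length at most $n\cdot\OPT$, so there are $O(n\log n)$ successes.
\end{proof}

\noindent{\bf Remark.}
Theorem~\ref{thm:upper} applies in particular to the tours behind Corollary~\ref{cor:tight}. For large $n$ these tours do admit improving Lin--Kernighan moves, and such moves can be found efficiently. The greedy search misses all of them.

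\end{document}
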